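\documentclass[12pt]{article}
\usepackage{fullpage,amsthm}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{times}

\newcommand{\dist}{{\rm dist}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Straight-Line Cops and Robbers in a Polygon with Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that $\Omega(\sqrt{n})$ cops are sometimes necessary to catch a robber in a polygon with holes and $n$ vertices, when every move is a line segment of arbitrary length. This answers, in the negative, the question of Lubiw, Snoeyink, and Vosoughpour whether three cops always suffice. It is also shown that $O(\sqrt{n}\log^{3/2}n)$ cops are always sufficient, so the lower bound is optimal up to a polylogarithmic factor.
\end{abstract}

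\section{Introduction}

In this paper, a \emph{polygon} $P$ is a closed connected region of the plane bounded by finitely many pairwise disjoint simple closed polygonal curves; it may have holes. Two points $x,y\in P$ \emph{see} each other if the segment $xy$ lies in $P$. The \emph{straight-line cops and robbers game} in $P$ is played with full information. First $k$ cops choose their positions in $P$, and then the robber chooses his. The two sides then alternate, starting with the cops. In one turn, every player of the moving side goes to a point that he sees (possibly his current position). The cops win if one of them reaches the position of the robber. The \emph{cop number} $c(P)$ is the least $k$ for which the cops have a winning strategy.

Lubiw, Snoeyink, and Vosoughpour~\cite{LSV17} introduced this game and proved that $c(P)=1$ if $P$ has no holes. For polygons with holes, they observed that three cops may be necessary, and they asked whether three cops always suffice. We show that no constant number of cops does.

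\begin{theorem}\label{thm:lower}
For every integer $k\geq 1$, there is a polygon $P$ with $O(k^2)$ vertices such that $c(P)>k$.
\end{theorem}

One cop at each vertex sees the entire polygon, so $c(P)\leq n$ for a polygon with $n$ vertices. We are not aware of any previous sublinear bound. Our second result shows that the exponent in Theorem~\ref{thm:lower} cannot be improved.

\begin{theorem}\label{thm:upper}
Every polygon $P$ with $n$ vertices satisfies $c(P)=O(\sqrt{n}\log^{3/2}n)$.
\end{theorem}

The maximum cop number of a polygon with $n$ vertices is therefore $n^{1/2+o(1)}$. A gap of a factor $\log^{3/2}n$ remains between the two bounds.

\paragraph{Motivation and Related Work.}
The game of cops and robbers on graphs goes back to Nowakowski and Winkler~\cite{NW83} and to Quilliot. Aigner and Fromme~\cite{AF84} proved that three cops suffice in every connected planar graph. For connected graphs with $n$ vertices, $\Omega(\sqrt n)$ cops may be needed, and Meyniel conjectured that this is the right order of magnitude (see~\cite{Fra87}).

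Planarity keeps the cop number bounded in several geometric settings. Bhadauria et al.~\cite{BKIS12} showed that three cops suffice in a polygon with holes if each move has Euclidean length at most one. Gaven\v{c}iak et al.~\cite{GGJ+18} proved that connected string graphs have bounded cop number, and Das and Gahlawat~\cite{DG24} improved their bound. The straight-line game replaces Euclidean length by link distance, and Theorem~\ref{thm:lower} shows that this changes the answer. In a different model, where the evader is arbitrarily fast and its position is unknown, Guibas et al.~\cite{GLL+99} showed that $\Theta(\sqrt h+\log n)$ pursuers are needed in the worst case for a polygon with $h$ holes.

The result closest to Theorem~\ref{thm:lower} is due to Ambrose et al.~\cite{AAC+25}: if pieces slide along $k$ fixed directions on a large square board, then the cop number is $k$. This suggests building polygons of large cop number from thin corridors. However, every crossing of two corridors costs new vertices. In our construction, the sightlines cross in open space.

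\paragraph{Proof Technique.}
For Theorem~\ref{thm:lower} (Section~\ref{sec:robber}), we build $O(k)$ small rooms, any two of which see each other only through a constant number of pinholes. The pinholes are placed so that they magnify, on average, the distance between the robber and a cop who follows him. The robber keeps a sum of negative powers of distances bounded. Potentials of this kind are familiar from the work of Eskin, Margulis, and Mozes~\cite{EMM98}.

For Theorem~\ref{thm:upper} (Section~\ref{sec:cops}), we first show that a line segment can be guarded by about $\sqrt{w}$ cops, where $w$ is the size of the part of $P$ within constant link distance of the segment. This uses $\eps$-nets~\cite{HW87}, which were applied to visibility by Kalai and Matou\v{s}ek~\cite{KM97}. We then find a balanced separator made of segments whose values $\sqrt w$ sum to $O(\sqrt n)$. The proof follows the outline of Lipton and Tarjan~\cite{LT79} and uses the layering partition of Chepoi and Dragan~\cite{CD00}. Since short paths in the link metric may cross each other, the fundamental cycles of~\cite{LT79} are replaced by a parity argument.

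\section{Preliminaries}\label{sec:prelim}

For $x\in P$, let $V(x)$ be the closed set of points seen by $x$. The robber survives the next turn of the cops if and only if he is outside $V(c)$ for every cop $c$. We record two standard facts for a polygon $P$ with $n$ vertices. General position is not assumed.

\begin{proposition}\label{pp:convex}
If $x\in P$ sees $t$ vertices, then $V(x)$ is the union of at most $2t+6$ convex sets, each of which contains $x$.
\end{proposition}

\begin{proof}
Draw the rays from $x$ through the visible vertices other than $x$, and three further rays at mutual angles $2\pi/3$. Each of these at most $t+3$ rays meets $V(x)$ in a segment. Consider an open sector between two consecutive rays. A ray in this sector either leaves $P$ immediately, or it runs in the interior of $P$ until it crosses the relative interior of an edge. Each outcome is an open condition on the direction, so it is the same for all rays in the sector. Hence the part of $V(x)$ in the sector, together with $x$, is convex.
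\end{proof}

\begin{proposition}\label{pp:traces}
As $x$ ranges over $P$, the set of vertices seen by $x$ takes $O(n^4)$ distinct values.
\end{proposition}

\begin{proof}
The lines spanned by the vertices form an arrangement with $O(n^4)$ faces of dimension 0, 1, or 2. By the description in the previous proof, $V(v)$ is a union of such faces for every vertex $v$.
\end{proof}

\section{A Strategy for the Robber}\label{sec:robber}

Fix $k\geq 1$, and put $q=8k$ and $m=2q+1$. The construction uses three small parameters $a\gg\eps\gg\delta$, chosen in this order.

\subsection{Rooms and Pinholes}

Choose $m$ points, called \emph{sites}, by slightly perturbing the vertices of a regular $m$-gon. A line through two sites is a \emph{main line}. We may assume that no three sites are collinear, that three main lines can meet only at a site, and that any two main lines through a site form an angle greater than $\pi/(2m)$. The \emph{successors} of a site are the next $q$ sites in counterclockwise order. Of any two sites, exactly one is a successor of the other. Let $\Omega$ be a square that contains the sites in its interior, and let $d_\Omega$ be its diameter.

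Choose $\tau\in[1/20000,\,1/10000]$ such that, whenever $B$ is a successor of $A$, the point $A+\tau(B-A)$ lies on no main line other than $AB$. The \emph{screen} of the line $AB$ is the segment of length $2a$ that is centered at this point and perpendicular to $AB$. The \emph{room} $R_A$ is the closed axis-parallel square of side length $2a$ centered at $A$. Let $a$ be so small that
\begin{itemize}\itemsep 0pt
\item the rooms and screens are pairwise disjoint and lie in the interior of $\Omega$;
\item a room meets only the main lines through its site, and a screen meets only its own main line; and
\item $a\leq \tau|AB|/3$ for all distinct sites $A$ and $B$.
\end{itemize}

Let $C_A$ and $C_A^+$ be the closed disks of radius $\eps$ and $2\eps$ centered at $A$. We call $C_A$ the \emph{core} of $A$. The \emph{pinholes} of a screen are its points whose distance from its center is a multiple of $\tau\eps/2$ and is at most $2\eps$. The number $M$ of pinholes on a screen is at most $8/\tau+1$, an absolute constant. A \emph{track} is a segment from a point of $C_A$ to a point of $C_B$ that passes through a pinhole of the screen of $AB$.

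We now cut openings. From the boundary of each room $R_A$, delete the points at distance less than $2\eps$ from one of the segments $AB$. From each screen, delete the points at distance less than $\delta$ from a pinhole. What remains are $O(m^2)$ pairwise disjoint closed polygonal arcs with $O(m^2)$ vertices in total. A track between $C_A$ and $C_B$ stays within distance $\eps$ of the segment $AB$. Hence, for small $\eps$, the union of all tracks is a compact set disjoint from these arcs. Enclose each arc in the interior of a thin hole of comparable complexity, so that the holes avoid each other, the tracks, and the boundary of $\Omega$.

Let $P$ be the square $\Omega$ with these holes. It has $O(k^2)$ vertices. Every track lies in $P$, and no segment in $P$ meets any of the arcs. The next two lemmas hold if $\eps$ is sufficiently small. The constants $\zeta$ and $\gamma$ in them do not depend on $\delta$.

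\begin{lemma}\label{lem:tracks}
There is a $\zeta>0$ with the following property. For every site $A$, every $r\in C_A$, and every successor $B$ of $A$, there is a line $\ell_B$ through $r$ and a pinhole $p_B$ of the screen of $AB$ such that
\begin{enumerate}[(i)]\itemsep 0pt
\item the segment $\ell_B\cap C_B$ has length at least $\eps$, and $r$ sees all of it;
\item every pinhole other than $p_B$, on any screen, is at distance at least $\zeta$ from $\ell_B$; and
\item for distinct successors $B$ and $B'$, the angle between $\ell_B$ and $\ell_{B'}$ is at least $\pi/(2m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates with $A=(0,0)$, $B=(L,0)$, and $r=(x,y)$. The line through $r$ and $(\tau L,u)$ passes through $(L,\,y+\kappa(u-y))$, where $\kappa=(L-x)/(\tau L-x)$. For small $\eps$, we have $1\leq\kappa\leq 2/\tau$. The second coordinate vanishes at $u_0=y(1-1/\kappa)$, and $|u_0|\leq\eps$. Let $p_B$ be a pinhole within distance $\tau\eps/4$ of $(\tau L,u_0)$. Then $\ell_B$ passes within distance $\eps/2$ of $B$, so it meets $C_B$ in a segment of length at least $\eps$. Each point of this segment is joined to $r$ by a track. This proves~(i).

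As $\eps\to 0$, the line $\ell_B$ converges to the line $AB$, uniformly in $r$. This gives~(iii), and it gives~(ii) for the pinholes on other screens. The remaining pinholes on the screen of $AB$ are at distance at least $\tau\eps/4$ from $\ell_B$.
\end{proof}

\begin{lemma}\label{lem:view}
There is a $\gamma>0$ such that the following holds for every $c\in P$.
\begin{enumerate}[(i)]\itemsep 0pt
\item If $c$ lies in no room, then $V(c)$ meets at most four of the disks $C_B^+$.
\item If $c\in R_{A'}$ and $B\neq A'$, then every point of $V(c)\cap C_B^+$ is within distance $\gamma\delta$ of a line through $c$ and a pinhole of the screen of $A'B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $c\notin R_B$ sees a point $y\in C_B^+$. The segment $cy$ leaves $R_B$ through an opening. So it contains two points, at least $a/2$ apart, that are within distance $2\eps$ of the same main line through $B$. Consequently, all of $cy$ is within distance $\beta=O(\eps d_\Omega/a)$ of that line.

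Let $\eps$ be small. By compactness, a point of $\Omega$ outside the rooms is within distance $\beta$ of at most two main lines. These lines contain at most four sites, which proves~(i).

Similarly, a point of $R_{A'}$ is within distance $\beta$ only of main lines through $A'$. In case~(ii), therefore, $cy$ stays within distance $\beta<a$ of the line $A'B$. The line supporting the screen of $A'B$ separates $R_{A'}$ from $C_B^+$, so $cy$ crosses the screen. The crossing point $z$ is within distance $\delta$ of a pinhole $p$. The distance from $y$ to the line $cp$ is then at most $\delta\,|cy|/|cz|$. We may take $\gamma$ to be $d_\Omega$ divided by the least distance between a room and a screen.
\end{proof}

\subsection{Keeping the Cops at a Distance}

Fix $\eps$ so that Lemmas~\ref{lem:tracks} and~\ref{lem:view} hold. Put
$$
\mu=\frac{\zeta\eps}{2d_\Omega},\qquad
\Psi=4k\left(\eps^{-1/2}+4M\mu^{-1/2}\right),
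$$
and fix a positive $\delta$ with $\delta<\tau\eps/4$ and $\gamma\delta\leq 2/\Psi^2$. This completes the definition of $P$. The following lemma describes one move of the robber.

\begin{lemma}\label{lem:move}
Let $r$ be a point in a core, and let $c_1,\ldots,c_k\in P$ satisfy $\sum_i|c_ir|^{-1/2}\leq\Psi$. Then $r$ sees a point $r'$ in a core such that $\sum_i\dist(r',V(c_i))^{-1/2}\leq\Psi$.
\end{lemma}

\begin{proof}
Let $r\in C_A$, and take the lines $\ell_B$ and pinholes $p_B$ from Lemma~\ref{lem:tracks}. Each cop $c_i$ \emph{forbids} some sites, as follows.
\begin{itemize}\itemsep 0pt
\item If $c_i$ is in no room, it forbids the sites $B$ for which $V(c_i)$ meets $C_B^+$.
\item If $c_i\in R_{A'}$ with $A'\neq A$, it forbids $A'$.
\item If $c_i\in R_A$, it forbids one successor $B$ of $A$ for which the angle between $\ell_B$ and the line $rc_i$ is minimal. (Note that $c_i\neq r$.)
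\end{itemize}
By Lemma~\ref{lem:view}(i), at most $4k=q/2$ sites are forbidden. Choose $B$ uniformly at random among the successors of $A$ that are not forbidden, and then choose $r'$ uniformly at random on $\ell_B\cap C_B$. By Lemma~\ref{lem:tracks}(i), $r$ sees $r'$.

If $c_i$ is in no room, put $e_i=\eps$. If $c_i\in R_{A'}$, then $A'\neq B$, and we let $e_i$ be the minimum of $\eps$ and the distances from $r'$ to the $M$ lines $c_ip$, where $p$ is a pinhole of the screen of $A'B$. Points outside $C_B^+$ are at distance at least $\eps$ from $r'$. So Lemma~\ref{lem:view} gives
\begin{equation}\label{eq:ideal}
\dist(r',V(c_i))\geq e_i-\gamma\delta .
\end{equation}
To estimate the expectation of $e_i^{-1/2}$, we consider the lines $c_ip$ one at a time.

\smallskip
\noindent{\bf Case 1: $p\neq p_B$.} Condition on $B$, and let $u$ and $v$ be the endpoints of $\ell_B\cap C_B$. By Lemma~\ref{lem:tracks}, the triangle $puv$ has area at least $\zeta\eps/2$. Let $f$ be the signed distance from the line $c_ip$. Since this line contains $p$, the same area is at most $d_\Omega(|f(u)|+|f(v)|)/2$. Hence $\max(|f(u)|,|f(v)|)\geq\mu$. The function $f$ is affine, and $\int_0^1|1-st|^{-1/2}\,dt\leq 4$ for all $s\in[0,2]$. It follows that the expectation of $|f(r')|^{-1/2}$ is at most $4\mu^{-1/2}$.

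\smallskip
\noindent{\bf Case 2: $p=p_B$.} This occurs only if $c_i\in R_A$. We have $|c_ip_B|\leq 2\tau|AB|$ and $|r'p_B|\geq|AB|/2$. Let $\theta_B\in[0,\pi/2]$ be the angle between $\ell_B$ and $rc_i$. The lines $\ell_B$ and $c_ip_B$ meet at $p_B$, so the distance from $r'$ to the line $c_ip_B$ equals
$$
\frac{|r'p_B|}{|c_ip_B|}\,\dist(c_i,\ell_B)\ \geq\ \frac{|c_ir|\sin\theta_B}{4\tau}\ \geq\ 2500\,|c_ir|\sin\theta_B .
$$
Sort the angles $\theta_B$ of the $q$ successors as $\theta_0\leq\theta_1\leq\dots\leq\theta_{q-1}$, where $\theta_0$ belongs to the successor forbidden by $c_i$. By Lemma~\ref{lem:tracks}(iii), $2\theta_j\geq j\pi/(2m)$, and so $\sin\theta_j\geq j/(2m)$. Since $m\leq 3q$,
$$
\sum_{j=1}^{q-1}(\sin\theta_j)^{-1/2}\leq 2\sqrt{2mq}\leq 5q .
$$
Each successor is chosen with probability at most $2/q$. Therefore the expectation of the distance, raised to the power $-1/2$, is at most $\frac{2}{q}\cdot\frac{5q}{50}\,|c_ir|^{-1/2}=\frac15|c_ir|^{-1/2}$.

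\smallskip
Summing over the lines and the cops, we obtain
$$
\mathbb{E}\sum_{i=1}^k e_i^{-1/2}\ \leq\ \frac15\sum_{i=1}^k|c_ir|^{-1/2}+k\left(\eps^{-1/2}+4M\mu^{-1/2}\right)\ \leq\ \frac{\Psi}{5}+\frac{\Psi}{4}\ <\ \frac{\Psi}{2}.
$$
Fix an outcome with $\sum_ie_i^{-1/2}\leq\Psi/2$. Then $e_i\geq 4/\Psi^2\geq 2\gamma\delta$ for every $i$, and~\eqref{eq:ideal} gives $\dist(r',V(c_i))\geq e_i/2$. The sum in the statement is thus at most $\sqrt2\,\Psi/2\leq\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The robber maintains the following invariant at the start of every turn of the cops: he is at a point $r$ in a core, and $\sum_i\dist(r,V(c_i))^{-1/2}\leq\Psi$. In particular, no cop sees him.

To choose his initial position, he takes a site $A$ whose room contains no cop; one exists since $m>k$. Then $\sum_i|c_iA|^{-1/2}\leq k\eps^{-1/2}\leq\Psi$. He starts at the point $r'$ that Lemma~\ref{lem:move} provides for $r=A$.

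Suppose that the invariant holds and that each cop moves from $c_i$ to a point $c_i'\in V(c_i)$. Then $\sum_i|c_i'r|^{-1/2}\leq\Psi$, so Lemma~\ref{lem:move} provides a move that restores the invariant. The robber is never caught.
\end{proof}

\section{A Strategy for the Cops}\label{sec:cops}

Let $P$ be a polygon with $n$ vertices. Triangulate it, without new vertices, into $N=O(n)$ closed triangles, and put $K=\sqrt N$. Two triangles are \emph{adjacent} if some point of one sees some point of the other. Let $G_0$ be the resulting graph. For a triangle $T$, let $w(T)$ be the number of triangles at distance at most 3 from $T$ in $G_0$, and put $\rho(T)=\sqrt{w(T)}$. Then $1\leq\rho(T)\leq K$. The \emph{cost} of a segment in $P$ is the minimum of $\rho(T)$ over the triangles $T$ that it meets.

The cops \emph{guard} a segment $\sigma$ if, whenever the robber moves along a segment that meets $\sigma$, he is caught in the next turn. In Section~\ref{ssec:guard}, we show that the cost of $\sigma$ controls the number of cops needed for this. The other ingredient is the following separator lemma, which is proved in Sections~\ref{ssec:layers} and~\ref{ssec:parity}.

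\begin{lemma}\label{lem:separator}
There is a family $\mathcal F$ of $O(n^2)$ segments in $P$, including the edges of all triangles, with the following property. For every finite set $X\subset P$, there is a subfamily $\Sigma\subseteq\mathcal F$ of total cost $O(\sqrt n)$ such that every connected component of $P\setminus\bigcup\Sigma$ contains at most $|X|/2$ points of $X$ or lies in a single triangle.
\end{lemma}

\subsection{Guarding a Segment}\label{ssec:guard}

\begin{lemma}\label{lem:guard}
A segment $\sigma\subset P$ of cost $\rho$ can be guarded indefinitely, after finitely many turns, by $O(\rho\sqrt{\log n})$ cops.
\end{lemma}

\begin{proof}
Let $T$ be a triangle that meets $\sigma$ and has $\rho(T)=\rho$. Call a point of $P$ \emph{near} if it sees a point of $\sigma$, and let $U$ be the set of vertices seen by near points. Every vertex in $U$ belongs to a triangle at distance at most 3 from $T$ in $G_0$, so $|U|\leq 3\rho^2$.

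Put $t=\lceil\rho\sqrt{\ln n}\,\rceil$. Select each vertex of $U$ independently with probability $\min(1,C\ln n/t)$, where $C$ is a large absolute constant. A fixed subset of $U$ with more than $t$ elements is missed with probability at most $n^{-C}$. By Proposition~\ref{pp:traces} and Markov's inequality, there is an outcome with $O(t)$ selected vertices in which every near point that sees more than $t$ vertices sees a selected one.

Post one cop at each selected vertex, and send $2t+6$ further cops to $\sigma$. Once they have arrived, the cops play as follows. Let $r$ be the position of the robber at the start of their turn. If some cop sees $r$, he catches the robber. If $r$ is not near, the next move of the robber cannot meet $\sigma$, and the cops stay where they are. Otherwise $r$ sees at most $t$ vertices. By Proposition~\ref{pp:convex}, $V(r)$ is the union of at most $2t+6$ convex sets containing $r$. For each of these sets that meets $\sigma$, one cop slides along $\sigma$ to a point of the set.

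Suppose that the robber now moves to $r'$ and that $rr'$ meets $\sigma$. One of the convex sets contains $r'$, and hence all of $rr'$. This set meets $\sigma$, so it contains a cop, who sees $r'$.
\end{proof}

\subsection{Centers and Layers}\label{ssec:layers}

Regard $P$ as a subset of the sphere $\mathbb S^2=\mathbb R^2\cup\{\infty\}$. The components of $\mathbb S^2\setminus P$ are open disks, which we call \emph{voids}. Extend $G_0$ to a graph $G$ by adding a node $H$ with $\rho(H)=0$ for every void $H$. This node is adjacent to all triangles that have a vertex on the boundary of $H$. The \emph{cost} of a walk in $G$ is the sum of $\rho$ over its nodes, counted with multiplicity and including both ends. A walk of cost $O(K)$ is \emph{cheap}. All implied constants are absolute, and sums of edge sets are taken modulo 2.

\begin{proposition}\label{pp:cycles}
Every cycle of $G$ is a sum of 3-cycles of $G$.
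\end{proposition}

\begin{proof}
Suppose that the triangles $T$ and $T'$ are joined by a segment in $P$. The triangles that meet this segment form a clique of $G$, and they contain a path from $T$ to $T'$ in which consecutive triangles share a vertex. Modulo 3-cycles, we may replace the edge $TT'$ by this path. Next, the nodes around any vertex of $P$ form a clique. Modulo 3-cycles, we may therefore replace an edge between two nodes with a common vertex by a path in the planar dual of the subdivision of $\mathbb S^2$ into triangles and voids. Finally, every cycle of the planar dual is a sum of cycles around single vertices, and each of those lies in a clique.
\end{proof}

The sum of the weights $w(T)$ may be much larger than $N$. The next lemma, a variant of the Vitali covering lemma, removes this overlap.

\begin{lemma}\label{lem:centers}
There is a set $Z$ of triangles, called \emph{centers}, with $\sum_{z\in Z}\rho(z)^2\leq K^2$, such that every triangle $T$ is joined to some center $z(T)$ by a walk of cost at most $28\rho(z(T))$.
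\end{lemma}

\begin{proof}
All distances in this proof are measured in $G_0$. Call $T$ a \emph{peak} if $\rho\leq 2\rho(T)$ on all triangles within distance 6 of $T$. If $T$ is not a peak, walk along a shortest path to a triangle $T'$ that maximizes $\rho$ within distance 6 of $T$. This costs at most $7\rho(T')$, and $\rho(T')>2\rho(T)$. By repeating this step, we reach a peak $T^*$ at a total cost of at most $14\rho(T^*)$.

Scan the peaks in nonincreasing order of $\rho$, and add a peak to $Z$ if its distance from all previously added peaks exceeds 6. The balls of radius 3 around the centers are disjoint, so $\sum_{z\in Z}w(z)\leq N$. Every peak $T^*$ is within distance 6 of a center $z$ with $\rho(z)\geq\rho(T^*)$. Since $T^*$ is a peak, a shortest path from $T^*$ to $z$ costs at most $14\rho(T^*)$.
\end{proof}

Fix a triangle as the \emph{root}. For a node $A$, let $D(A)$ be the least cost of a walk from the root to $A$. Then
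\begin{equation}\label{eq:lip}
D(B)\leq D(A)+\rho(B)\leq D(A)+K\quad\mbox{for adjacent nodes $A$ and $B$.}
\end{equation}
A node $A$ is \emph{cut} at $\lambda$ if $D(A)-\rho(A)<\lambda\leq D(A)$. Only triangles can be cut. A center $z$ is \emph{active} at $\lambda$ if some triangle $T$ with $z(T)=z$ is cut at $\lambda$. In that case both $|D(T)-D(z)|$ and $\rho(T)$ are at most $28\rho(z)$. Hence $z$ is active only for $\lambda$ in an interval of length $84\rho(z)$. By averaging, for every $j\geq1$ we can choose $\lambda_j\in[2jK,(2j+1)K]$ such that
\begin{equation}\label{eq:active}
\sum_{z\ {\rm active\ at}\ \lambda_j}\rho(z)\ \leq\ \frac{84}{K}\sum_{z\in Z}\rho(z)^2\ \leq\ 84K .
\end{equation}
Put $\lambda_0=0$, so that $K\leq\lambda_{j+1}-\lambda_j\leq3K$ for all $j\geq 0$. \emph{Layer} $j$ consists of the nodes with $\lambda_j\leq D<\lambda_{j+1}$. The root is in layer 0. By~\eqref{eq:lip}, adjacent nodes lie in the same layer or in consecutive layers. Two nodes of layer $j$ belong to the same \emph{class} if they are joined by a walk on which $D\geq\lambda_j$.

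\begin{lemma}\label{lem:classes}
Any two nodes in the same class are joined by a cheap walk.
\end{lemma}

\begin{proof}
In layer 0, we can walk through the root. So let $A$ and $B$ be in the same class of layer $j\geq1$, and let $\mathcal L$ be the set of nodes with $D<\lambda_j$. By~\eqref{eq:lip}, every node outside $\mathcal L$ that has a neighbor in $\mathcal L$ is cut at $\lambda_j$. Fix walks of least cost from the root to $A$ and to $B$, along which $D$ is nondecreasing. Let $A'$ and $B'$ be their first nodes outside $\mathcal L$. Both are cut at $\lambda_j$, and the subwalks from $A'$ to $A$ and from $B'$ to $B$ cost at most $4K$ each.

Consider the subgraph of $G$ induced by the nodes cut at $\lambda_j$, and let $Y$ be its component containing $A'$. We claim that $B'\in Y$. Let $E$ be the set of edges between $Y$ and $\mathcal L$. If a 3-cycle contains an edge of $E$, then its third node lies in $\mathcal L$ or in $Y$, so it contains exactly two edges of $E$. By Proposition~\ref{pp:cycles}, every closed walk uses edges of $E$ an even number of times. Now walk from the root to $A$, then to $B$ avoiding $\mathcal L$, and then back to the root. This walk leaves $\mathcal L$ only once, at $A'$, and returns only once, from $B'$. The claim follows.

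Take a path $A'=T_1,\ldots,T_s=B'$ in $Y$, and shorten it as follows. Walk from $T_1$ to $z(T_1)$, and from there to the last triangle $T_i$ with $z(T_i)=z(T_1)$. If $i<s$, step to $T_{i+1}$ and repeat. Each center $z$ is used at most once, is active at $\lambda_j$, and contributes at most $56\rho(z)$ to the cost. By~\eqref{eq:active}, the resulting walk from $A'$ to $B'$ is cheap.
\end{proof}

\begin{lemma}\label{lem:chains}
For every node $A$, there is a set $\pi_A$ of edges of $G$, equal modulo 2 to a walk from the root to $A$, such that $\pi_A+\pi_B$ is a sum of at most three cheap walks whenever $A$ and $B$ are adjacent.
\end{lemma}

\begin{proof}
Let $Y$ be a class in layer $j\geq1$. A walk of least cost from the root to a node of $Y$ enters $Y$ from layer $j-1$. Fix a node $A_Y$ in layer $j-1$ that has a neighbor in $Y$. Any two nodes of layer $j-1$ with neighbors in $Y$ are joined by a walk on which $D\geq\lambda_{j-1}$. Hence they all lie in the class of $A_Y$.

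We define $\pi_A$ by induction on the layer. For $A$ in layer 0, take a cheap walk from the root to $A$. For $A\in Y$, add to $\pi_{A_Y}$ a cheap walk from $A_Y$ to $A$, which exists by Lemma~\ref{lem:classes}.

If $A$ and $B$ are in the same class, then $\pi_A+\pi_B$ is a sum of two cheap walks. This covers adjacent nodes in the same layer. Otherwise, say $B\in Y$ and $A$ is in the previous layer. Then $A$ and $A_Y$ are in the same class, and $\pi_A+\pi_B=(\pi_A+\pi_{A_Y})+(\pi_{A_Y}+\pi_B)$ is a sum of three cheap walks.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:separator}}\label{ssec:parity}

Choose a point $o_A$ in the interior of every triangle and every void $A$. In each void, join this point to all vertices on the boundary of the void by internally disjoint arcs, called \emph{spokes}. Together with the triangles of $P$, this gives a triangulation $\mathcal K$ of the sphere.

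Represent each edge $AB$ of $G$ by a curve from $o_A$ to $o_B$. If $A$ and $B$ are triangles, fix points $x\in A$ and $y\in B$ that see each other, and take the path $(o_A,x,y,o_B)$. If $A$ is a void, take a spoke to a vertex $x$ of $B$, followed by the segment $xo_B$. Let $\mathcal F$ consist of the segments of these curves that lie in $P$, the edges of the triangles, and the segments from each $o_T$ to the vertices of the triangle $T$. Then $|\mathcal F|=O(n^2)$.

The curve for an edge $AB$ meets $P$ in at most three segments of $\mathcal F$, each of cost at most $\rho(A)+\rho(B)$. Thus the curves for the edges of a cheap walk meet $P$ in segments of total cost $O(K)$. Note also that any single segment has cost at most $K$.

For a vertex $x$ of $P$, fix a triangle $\nu(x)$ that contains $x$. For a vertex $x=o_H$ of $\mathcal K$ in a void $H$, put $\nu(x)=H$. For an edge $xy$ of $\mathcal K$, consider the following curves:
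\begin{itemize}\itemsep 0pt
\item the curves that represent the edges in $\pi_{\nu(x)}+\pi_{\nu(y)}$;
\item the (possibly degenerate) segments $o_{\nu(x)}x$ and $o_{\nu(y)}y$; and
\item the edge $xy$ itself.
\end{itemize}
Let $S_{xy}$ be their union, and let $\Gamma_{xy}$ be their sum modulo 2. Here we regard all curves as walks in one plane graph, obtained by drawing $\mathcal F$ and the spokes and subdividing at intersections. Then $\Gamma_{xy}$ is a cycle modulo 2 that is contained in $S_{xy}$. For a face $\Delta=xyz$ of $\mathcal K$, put $S_\Delta=S_{xy}\cup S_{yz}\cup S_{zx}$. The terms associated with the vertices cancel in pairs, so
\begin{equation}\label{eq:boundary}
\Gamma_{xy}+\Gamma_{yz}+\Gamma_{zx}=\partial\Delta .
\end{equation}
Each of $\nu(x)$, $\nu(y)$, and $\nu(z)$ is equal or adjacent to the triangle or void that contains $\Delta$. By Lemma~\ref{lem:chains}, $S_\Delta\cap P$ is covered by a subfamily $\Sigma_\Delta\subseteq\mathcal F$ of total cost $O(K)=O(\sqrt n)$.

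Call a set \emph{heavy} if it contains more than $|X|/2$ points of $X$. Every component of $P\setminus\bigcup\Sigma_\Delta$ lies in a component of $\mathbb S^2\setminus S_\Delta$. It is therefore enough to find a face $\Delta$ such that $\mathbb S^2\setminus S_\Delta$ has no heavy component outside $\Delta$.

Suppose, to the contrary, that for every face $\Delta$ there is a heavy component $U_\Delta$ of $\mathbb S^2\setminus S_\Delta$ outside $\Delta$. Any two heavy sets intersect. Hence, for every edge $xy$ of $\mathcal K$, the set $\mathbb S^2\setminus S_{xy}$ has a unique heavy component $U_{xy}$, and this component contains $U_\Delta$ for both faces $\Delta$ incident to $xy$.

Since $\Gamma_{xy}$ is a cycle modulo 2 on the sphere, there is a $\mathbb Z_2$-valued function $f_{xy}$ on the faces of our plane graph that changes value exactly across $\Gamma_{xy}$. We normalize it to vanish on $U_{xy}$. For a face $\Delta=xyz$ of $\mathcal K$, the function $f_{xy}+f_{yz}+f_{zx}$ changes value exactly across $\partial\Delta$ by~\eqref{eq:boundary}, and it vanishes on $U_\Delta$. So it is the indicator function of $\Delta$. Sum these identities over all faces of $\mathcal K$. Every $f_{xy}$ occurs twice, so the total is $0$. On the other hand, the indicator functions sum to $1$. This contradiction proves Lemma~\ref{lem:separator}. \qed

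\subsection{Shrinking the Territory}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The segments of $\mathcal F$ subdivide $P$ into $O(n^4)$ cells, namely vertices, open edges, and open faces. Mark one point in each cell.

The cops play in stages. At the start of a stage, they guard some segments of $\mathcal F$. The \emph{territory} $Q$ is the component of $P$ minus these segments that contains the robber. Initially $Q=P$. The robber cannot leave $Q$ without being caught. Since $Q$ is a nonempty union of cells, the set $X$ of marked points in $Q$ is nonempty.

If $Q$ lies in a single triangle, one more cop walks into that triangle and catches the robber. Otherwise, apply Lemma~\ref{lem:separator} to $X$. By Lemma~\ref{lem:guard}, $O(\sqrt{n\log n})$ new cops can guard all segments of the resulting family $\Sigma$ after finitely many turns. If the robber is on one of these segments at that time, he is caught. If not, his new territory is a subset of $Q$ that lies in a single triangle or contains at most $|X|/2$ marked points.

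The game thus ends after $O(\log n)$ stages, and the total number of cops is $O(\sqrt n\log^{3/2}n)$.
\end{proof}

\section{Conclusions}

Theorems~\ref{thm:lower} and~\ref{thm:upper} determine the maximum cop number of a polygon with $n$ vertices up to a factor of $O(\log^{3/2}n)$. The lower bound does not rely on degeneracies. Its proof uses only that the holes contain the prescribed arcs in their interiors and avoid the tracks, and both properties survive a small perturbation of the vertices. In the upper bound, a factor of $\sqrt{\log n}$ comes from the random sample in Lemma~\ref{lem:guard}, and a factor of $\log n$ from the number of stages. We do not know whether $O(\sqrt n)$ cops always suffice.

The polygon in Theorem~\ref{thm:lower} has $O(k^2)$ holes, so $\Omega(\sqrt h)$ cops may be necessary in a polygon with $h$ holes. One cop suffices for $h=0$, regardless of the number of vertices~\cite{LSV17}. It would be interesting to decide whether $h^{1/2+o(1)}$ cops suffice for every polygon with $h$ holes.

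\end{document}
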